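\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title[Stable formation of closed timelike curves]{Stable formation of closed timelike curves for the Einstein equations with a phantom scalar field}
\author{Claude}
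\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A spacetime with closed timelike curves has no time function, so the usual energy method cannot continue solutions of the Einstein equations into it. For gravity coupled to a complex phantom scalar field, we construct asymptotically flat data on $\RR^3$ that evolve into a spacetime with a compact region of closed timelike curves, and we show that all nearby data, without symmetry, do the same. The solutions have any prescribed finite regularity across the Cauchy horizon and are locally unique up to diffeomorphism.
\end{abstract}

\maketitle

\section{Introduction}

In this note we solve the Einstein equations through a region of closed timelike curves, for an open set of asymptotically flat initial data. Exact solutions containing such curves have long been known. One of the simplest is the rotating cosmic string of Deser--Jackiw--'t Hooft \cite{DJH},
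$$
g=dr^2+r^2d\varphi^2-(dt-\mathsf{A}\,d\varphi)^2,
$$
whose circles of radius $r<|\mathsf{A}|$ are timelike. Even the linear wave equation is hard to solve on such a background. Morgan and Wunsch obtain solutions that are forward in the sense of wavefront sets, first for single angular modes \cite{MW1} and then in general \cite{MW2}. Friedman--Morris \cite{FM} and Bachelot \cite{Ba} construct linear waves on other stationary spacetimes that violate causality. In all these existence theorems the metric is given in advance and the closed timelike curves are present at all times.

Behind this work lies a question about the field equations themselves. Can closed timelike curves \emph{form} from regular initial data, and does their formation survive a perturbation of the data? Two obstacles are known. First, if the curves are created in a bounded part of an open universe, in the sense that the Cauchy horizon is compactly generated, then the null energy condition must fail (Hawking \cite{Ha}, following Tipler \cite{Ti}). Second, light rays circle infinitely often as they approach such a horizon, and may be blueshifted on every circuit. Morris--Thorne--Yurtsever \cite{MTY} and Hawking observed that in geometrical optics the spreading of the rays can overcome the blueshift, and Friedman and Morris conjectured that linear fields then exist \cite{FM}. The surveys \cite{Fr,FH} describe how little is known about interacting fields, of which the metric is the main example.

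Ori \cite{O1,O2} and Xavier \cite{Xa} give exact solutions in which closed timelike curves form without a violation of the energy conditions; we know of no nonlinear stability theorem for these. The rigorous results on related horizons suggest that a regular extension is exceptional. A compact vacuum Cauchy horizon of constant nonzero surface gravity forces a Killing field \cite{PR}. The Cauchy horizon of Kerr is stable at the level of continuous metrics \cite{DL}, but its curvature is expected to blow up.

We remove the first obstacle in the simplest way, by using the phantom scalar field that supports the wormholes of Ellis and Bronnikov \cite{El,Br}. The equations are
\begin{equation}\label{einstein}
\Ric(g)=-\sum_{i=1}^n d\psi_i\otimes d\psi_i,\qquad \Box_g\psi=0,
\end{equation}
for a metric of signature $(-+++)$ and a field $\psi$ with values in $\RR^n$; a complex field is the case $n=2$. \emph{Our main result, stated precisely in Section~\ref{sec:model}, is that for a complex field and every $N$ there is a nonempty open set of smooth asymptotically flat data on $\RR^3$ which evolve into $C^N$ solutions of \eqref{einstein} containing closed timelike curves.} The curves are confined to a compact set, the evolution emerges from this set onto a spacelike hypersurface, and the solution is unique up to diffeomorphism among nearby solutions. So once the energy condition is dropped, no classical instability protects chronology in general.

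The proof rescales the geometry toward a closed null geodesic, as in Penrose's limit \cite{Pe}. The limit is a periodically identified plane wave, of the same form as the core in \cite{O1}. Unwrapping the circle gives a globally hyperbolic spacetime, on which we show that solutions of quasilinear wave systems converge exponentially to periodic ones. The difficulty is that the closed geodesic is trapped. The energy estimate degenerates there and cannot absorb any perturbation of the metric. We repair it by commuting with vector fields adapted to an expanding null congruence of the \emph{unknown} metric, and by using the uncertainty principle. The resulting estimate loses no derivatives in the adapted norm, so it closes at the nonlinear level. Commutators with a good sign go back to the red-shift estimates of Dafermos--Rodnianski \cite{DR}. At trapped rays they were used by Holzegel--Kauffman \cite{HK} and Mavrogiannis \cite{Ma}, and microlocally by Dyatlov \cite{Dy}.

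The result has limits. The matter is exotic, as Hawking's theorem requires. The open set depends on $N$, and we do not claim smoothness at the horizon. (For linear waves in black hole interiors, too, the regularity obtained is a ratio of decay to blueshift \cite{HV}.) Stability holds for every $n\geq1$, but our extension of the data to an asymptotically flat end uses $n\geq 2$. We do not address the quantum obstruction of \cite{KRW}.

\section{The model and the initial value problem}\label{sec:model}

Let $X=(\RR/2\pi\mathbb{Z})_\varphi\times\RR_t\times\RR^2_y$, and put $Q=\cos^2\varphi$ and
$$
\hat g=-2\,dt\,d\varphi+Q|y|^2d\varphi^2+|dy|^2,\qquad \hat\psi=(\sqrt2\sin\varphi,0,\dots,0).
$$
Since $\Ric(\hat g)=-2Q\,d\varphi^2$ and $d\varphi$ is parallel and null, this solves \eqref{einstein}. Each circle $\{t=\text{const},\ y=0\}$ is a closed null geodesic. It repels its neighbors, which satisfy $y''=Qy$.

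The Riccati equation $b'+b^2=Q$ preserves the interval $[0,1]$ in forward time, so it has a $2\pi$-periodic solution $b$ with values there. This solution is positive: $e^\varphi b$ is nondecreasing, so one zero would force $b\equiv0$. Set $x=t-\frac12b|y|^2$. Unless we say otherwise, we use the coordinates $(\varphi,x,y)$, write $\pa_j=\pa_{y_j}$ and $\nabla=(\pa_1,\pa_2)$, and put
$$
L=\pa_\varphi+b\,y\cdot\nabla .
$$
The dual metric and the wave operator are then
$$
\hat G(dv,dv)=-2\,\pa_xv\,Lv+|\nabla v|^2,\qquad \hat P=-\Box_{\hat g}=2\pa_xL+2b\,\pa_x-\Delta_y .
$$
We have $[\pa_j,L]=b\,\pa_j$, and
\begin{equation}\label{comm}
[\hat P,\pa_x]=0,\qquad [\hat P,\pa_j]=-2b\,\pa_x\pa_j,\qquad [\hat P,L]=-2b\,\Delta_y-2b'\pa_x .
\end{equation}
The timelike vector field $T=\pa_x+L$ fixes the time orientation, for $\hat g$ and for all nearby metrics.

Let $c_-=\frac14\min b$, $c_+=2c_-$, and $t_\pm=x+c_\pm|y|^2$. Then $Tt_\pm>0$ and
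\begin{equation}\label{tpm}
\hat G(dt_\pm,dt_\pm)=-4c_\pm(b-c_\pm)|y|^2 .
\end{equation}

\begin{definition}
For $3/4\leq s\leq1$, the \emph{lens} $\D_s$ is the compact set $\{t_-\geq-1,\ t_+\leq s\}$. We write $\D=\D_1$. The \emph{base} of $\D$ is the solid torus $S=\D\cap\{t_-=-1\}$, and its \emph{top} is $\D\cap\{t_+=1\}$.
\end{definition}

An \emph{initial data set} for \eqref{einstein} consists of a Riemannian $3$-metric $\gamma$, a second fundamental form $K$, the field $\psi$ and its normal derivative $\varpi$, subject to the constraints
\begin{equation}\label{constraints}
R_\gamma-|K|^2+(\tr K)^2=-|\varpi|^2-|d\psi|^2,\qquad \dv K-d\tr K=-\varpi\cdot d\psi .
\end{equation}

\begin{maintheorem}
Let $N\geq15$ and $n\geq1$. There is a real-analytic solution $(\bar g,\bar\psi)$ of \eqref{einstein} on $\D$, with $S$ spacelike, that has the following property. For every sufficiently small $\epsilon>0$ there is $\epsilon'>0$ such that, for every smooth initial data set on $S$ within $\epsilon'$ of the data of $(\bar g,\bar\psi)$ in $C^{N+8}$:
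\begin{enumerate}
\item There is a solution $(g,\psi)\in C^N(\D)$ of \eqref{einstein} inducing these data. It is smooth near $S$ and within $\epsilon$ of $(\bar g,\bar\psi)$ in $C^N(\D)$.
\item The circle $\{x=0,\ y=0\}$ is timelike for $g$. The base and top of $\D$ are spacelike, and every closed causal curve lies in the compact subset $\{|t_-|\leq2/3,\ |t_+|\leq2/3\}$ of the interior of $\D$.
\item If $(g',\psi')$ is any $C^N$ solution on $\D$ with the same data, within $\epsilon$ of $(\bar g,\bar\psi)$ in $C^N(\D)$, then there is a $C^{N-7}$ embedding $\Phi\colon\D\to X$ that fixes $S$, has $\D_{3/4}$ in its image, and satisfies $\Phi_*(g',\psi')=(g,\psi)$ on $\D_{3/4}$.
\end{enumerate}
If $n\geq2$, the data of $(\bar g,\bar\psi)$ on $S$ extend to a smooth, complete, asymptotically flat initial data set on $\RR^3$, with $K$, $\psi$ and $\varpi$ compactly supported.
\end{maintheorem}

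\begin{remark}
The theorem applies to every data set on $\RR^3$ that is close to the last one on the compact set $S$. Near the interior of $S$, the solution agrees with the usual Cauchy development, by local geometric uniqueness. So $\D_{3/4}$ can be attached to a collar of $\RR^3$ in that development, giving one solution whose past boundary is the entire initial slice.

The closed timelike curves lie outside the domain of dependence of $S$, so $S$ has a Cauchy horizon inside the lens. Past-directed causal curves from the interior cannot reach the top, hence the generators of this horizon are imprisoned to the past. The horizon is therefore compactly generated, and the curvature is of class $C^{N-2}$ across it.
\end{remark}

\section{Energy estimates}\label{sec:energy}

In this section we work on the cover $\widetilde X=\RR^4$, where $\varphi\in\RR$. Fix $R$ so that $\D$ lies in the interior of $\B=\{|x|\leq R,\ |y|\leq R\}$, and use the same letter for the lift of $\B$. The symbol $E$ stands for any of $\pa_x,\pa_1,\pa_2,L$, and $E^\alpha=\pa_x^{\alpha_0}\pa_1^{\alpha_1}\pa_2^{\alpha_2}L^{\alpha_3}$. Functions take values in a fixed Euclidean space.

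\begin{definition}
A \emph{$\delta$-perturbation} is an operator
$$
P=\hat P+\sum_{|\alpha|\leq2}p_\alpha E^\alpha,
$$
whose matrix coefficients $p_\alpha$ are supported in $\B$, satisfy $\norm{p_\alpha}_{C^5}\leq\delta$, and are scalar for $|\alpha|=2$. They need not be periodic. We write $G$ for the dual metric with $P=-G^{\mu\nu}\pa_\mu\pa_\nu+\cdots$.
\end{definition}

Put $\tau=\varphi+x$. For small $\delta$, a causal curve parametrized by $\tau$ has bounded velocity in the frame $E$. Thus $|\dot\varphi|+|\dot x|\leq C$ and $|\dot y|\leq C\ang y$, and the level sets of $\tau$ are Cauchy hypersurfaces. Forward solutions on $\widetilde X$ therefore exist and are unique. If the source has compact support in $\{\tau\leq\tau_1\}$, so does the solution.

The good commutator in \eqref{comm} is $[\hat P,\pa_j]$, which acts as a damping term. For a perturbation, $[P,\pa_j]$ also contains a multiple of $\pa_x^2$, which we cannot control. We remove it by tilting $\pa_j$.

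\begin{lemma}\label{lem:Z}
Let $P$ be a $\delta$-perturbation with $\delta$ small, and let $\varphi_0\in\RR$. On $\{\varphi\geq\varphi_0\}$ there are $C^4$ functions $\zeta_0,\zeta_1,\zeta_2$, with $|E^\alpha\zeta_a|\leq C\delta$ for $|\alpha|\leq2$, such that the vector fields
$$
Z_0=L-\zeta_0\pa_x,\qquad Z_j=\pa_j-\zeta_j\pa_x\quad(j=1,2)
$$
satisfy
\begin{align}
P&=2\pa_xZ_0+O(1)(ZZ+E+1)+O(\delta)EZ,\label{Za}\\
[P,Z_j]&=-2b\,\pa_xZ_j+O(\delta)(EZ+E+1),\label{Zb}\\
[P,Z_0]&=O(1)(EZ+E+1).\label{Zc}
\end{align}
Here $Z$ stands for any of the $Z_a$, the symbols $O(\cdot)$ bound the coefficients, and all constants are independent of $\varphi_0$.
\end{lemma}

\begin{proof}
At a point $p$, consider null covectors $\theta$ with $\theta(\pa_x)=1$ and $\theta(\pa_j)=\zeta_j$, where $\zeta=(\zeta_1,\zeta_2)$ has $|\zeta|\leq1$. The equation $G(\theta,\theta)=0$ has a root $\theta(L)=\zeta_0(p,\zeta)=\frac12|\zeta|^2+O(\delta)$. With $\varphi$ as parameter, the null bicharacteristic flow modulo dilations reads
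$$
\dot p=L+V(p,\zeta)\cdot\pa_{x,y},\qquad \dot\zeta=-b\,\zeta+F(p,\zeta).
$$
For $\hat P$, Hamilton's equations give $V=(\frac12|\zeta|^2,-\zeta)$ and $F=0$. For $P$, these change by terms supported in $\B$ that are $O(\delta)$ in $C^4$. The graph of a function $\zeta(p)$ is invariant under the flow exactly when
\begin{equation}\label{transport}
L\zeta+V(p,\zeta)\cdot\pa_{x,y}\zeta+b\,\zeta=F(p,\zeta).
\end{equation}
We solve this with $\zeta=0$ at $\varphi=\varphi_0$. By the method of characteristics, the solution is $C^4$, has compact support in $(x,y)$, and continues as long as $|\zeta|<1$ and $\pa_{x,y}\zeta$ stays bounded.

Let $M(\varphi)$ be the supremum, up to time $\varphi$, of $|\pa_x^i\nabla^l\zeta|$ over $i+l\leq2$. While $M<1$, differentiating \eqref{transport} and using $[\pa_j,L]=b\,\pa_j$ gives
$$
\frac{d}{d\varphi}\,\pa_x^i\nabla^l\zeta=-(1+l)\,b\,\pa_x^i\nabla^l\zeta+O(\delta+M^2)
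$$
along characteristics. As $b$ is bounded below, $M\leq C(\delta+M^2)$. By continuity, $M\leq C\delta$ for all $\varphi$ when $\delta$ is small. Derivatives involving $L$ are then bounded by using \eqref{transport}, and the bounds for $\zeta_0$ follow.

By these bounds and \eqref{comm}, the three identities hold up to additional terms $O(\delta)\pa_x^2$. Write a second order operator in the frame $\pa_x,Z_0,Z_1,Z_2$. Since $\theta$ annihilates every $Z_a$, the coefficient of $\pa_x^2$ is, up to a constant factor, the principal symbol at $\theta$. For $P$ this is zero because $\theta$ is null. For $[P,Z_a]$ it is the derivative of the symbol of $Z_a$ along the Hamilton field of $G$. That is zero too, because the symbol of $Z_a$ vanishes on the invariant cone spanned by $\theta$.
\end{proof}

For a large constant $\beta$, set
$$
w=e^{-\omega},\qquad \omega=\beta x+\log\ang y-\varphi/\beta .
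$$
Given $\tau_1$, let $\norm\bullet$ and $\ang{\bullet,\bullet}$ refer to $L^2(\{\tau\leq\tau_1\},w\,d\varphi\,dx\,dy)$. The weight grows with $\varphi$, so bounds in this norm express exponential decay. If $u$ has compact support in $\{\tau\leq\tau_1\}$, we choose $\varphi_0$ below that support and put
$$
\tn u_k=\sum_{|\alpha|\leq k}\Big(\norm{E^\alpha u}+\sum_{a=0}^2\norm{Z_aE^\alpha u}\Big).
$$
This norm lies between the weighted $H^k$ and $H^{k+1}$ norms defined by the frame $E$.

\begin{proposition}\label{prop:est}
There are constants $\beta,\delta_0,C$, independent of $\tau_1$ and $\varphi_0$, such that
\begin{equation}\label{est}
\tn u_1\leq C\,\tn{Pu}_0
\end{equation}
for every $\delta_0$-perturbation $P$ and every $u\in H^3(\{\tau\leq\tau_1\})$ of compact support.
\end{proposition}

The coefficients need only be given on $\{\tau\leq\tau_1\}$, since they can be extended by a higher order reflection in $\varphi$.

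\begin{proof}
By density we may take $u$ smooth. Let $\delta\leq\beta^{-2}$. The implied constants below do not depend on $\beta$. Write $v_x=\pa_xv$ and $Dv=(Lv,\nabla v)$.

\emph{The degenerate estimate.} Let $v$ be $C^2$ with compact support in $\{\tau\leq\tau_1\}$. The integral of $\pa_x(w|v|^2)$ is nonnegative, so $\beta\norm v\leq2\norm{v_x}$. A direct computation gives
$$
\hat Pv\cdot Tv=\dv J+2b\,v_x\cdot Lv,
$$
where
$$
J=\big(|Lv|^2+\tfrac12|\nabla v|^2\big)\pa_x+\big(|v_x|^2+\tfrac12|\nabla v|^2\big)L-\sum_j(\pa_jv\cdot Tv)\,\pa_j .
$$
We have $w\dv J=\dv(wJ)+w\,J\omega$ and $J\tau=|v_x|^2+|Dv|^2$, and
$$
J\omega=\beta\big(|Lv|^2+\tfrac12|\nabla v|^2\big)+\Big(\frac{b|y|^2}{\ang y^2}-\frac1\beta\Big)\big(|v_x|^2+\tfrac12|\nabla v|^2\big)-\frac{(y\cdot\nabla)v\cdot Tv}{\ang y^{2}} .
$$
For $P$ we use instead the current $-G^{\mu\nu}\pa_\nu v\cdot Tv+\frac12T^\mu G(dv,dv)$, which equals $J$ when $G=\hat G$. This changes the flux by $O(\delta)|Ev|^2$ and the remaining terms by $O(\beta\delta)(|Ev|^2+|v|^2)$. We integrate, and absorb the cross terms $|v_x||Dv|$ by Cauchy--Schwarz. For large $\beta$ this gives
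\begin{equation}\label{energy}
c\Big(\mathcal F(v)+\big\lVert\ang y^{-1}|y|\,v_x\big\rVert^2+\beta\norm{Dv}^2\Big)\leq\ang{Pv,Tv}+C\beta^{-1}\norm{v_x}^2,
\end{equation}
with $c>0$ and $\mathcal F(v)=\int_{\tau=\tau_1}w|Ev|^2\,dx\,dy$.

\emph{Commuting.} Put
$$
\cN^2=\norm{Eu}^2+\norm{EZu}^2,\qquad \mathcal M=\tn{Pu}_0,\qquad \cR=\mathcal M^2+\mathcal M\cN+\beta^{-1}\cN^2,
$$
with sums over all $E$ and $Z$. If $v$ is $u$ or one of the $Z_au$, then $\norm{Pv}\lesssim\mathcal M+\cN$ by \eqref{Zb} and \eqref{Zc}. Dividing \eqref{energy} by $\beta$ gives
\begin{equation}\label{s1}
\norm{Du}^2+\norm{DZu}^2\lesssim\cR .
\end{equation}
For $v=u$, \eqref{energy} also gives
\begin{equation}\label{s2}
\mathcal F(u)+\big\lVert\ang y^{-1}|y|\,u_x\big\rVert^2\lesssim\cR .
\end{equation}
For $v=Z_ju$ with $j=1,2$, \eqref{Zb} shows that
$$
\ang{Pv,Tv}=-2\ang{b\,v_x,v_x+Lv}+O(\cR),
$$
while \eqref{energy} shows that $\ang{Pv,Tv}\geq-C\cR$. Since $b>0$, we conclude from \eqref{s1} that
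\begin{equation}\label{s3}
\norm{\pa_xZ_ju}^2\lesssim\cR\qquad(j=1,2).
\end{equation}

\emph{The uncertainty principle.} Let $Y=\chi(y)(y_1Z_1+y_2Z_2)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Then $Y\tau=O(\delta)$ and
$$
\dv(wY)=w\big(2+O(|y|^2\ang y^{-2})+O(\beta\delta)\big).
$$
The divergence theorem for $w|u_x|^2Y$ yields
$$
\norm{u_x}^2\lesssim\big\lVert\ang y^{-1}|y|\,u_x\big\rVert^2+\sum_{j=1,2}\norm{Z_ju_x}^2+\mathcal F(u).
$$
Because $[Z_j,\pa_x]=O(\delta)\pa_x$, \eqref{s2} and \eqref{s3} give $\norm{u_x}^2\lesssim\cR$.

Finally, $\norm{ZZu}\lesssim\norm{DZu}+\delta\cN$, so \eqref{Za} gives $\norm{\pa_xZ_0u}^2\lesssim\cR$. Altogether $\cN^2\lesssim\cR$. We now fix $\beta$ large enough to absorb $\beta^{-1}\cN^2$, and put $\delta_0=\beta^{-2}$. Then $\cN\lesssim\mathcal M$, and $\tn u_1\lesssim\cN$.
\end{proof}

\section{Quasilinear equations in the lens}\label{sec:quasi}

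We now return to $X$. Coefficients given on a lens $\D_s$ can be extended to $X$, with support in $\B$, at the cost of a fixed factor in their norms. We make this extension without comment. For $\nu>0$, we consider the condition
\begin{equation}\label{T}
G(dt_\pm,dt_\pm)\leq-\nu\quad\text{at all points of the lens where }|t_\pm|\geq2/3 .
\end{equation}
For small $\delta$, \eqref{tpm} shows that $dt_\pm$ are timelike wherever $c_-|y|^2\geq1$. So under \eqref{T} the hypersurfaces $\{t_+=s\}$ and $\{t_-=s'\}$, for $-1\leq s'\leq-3/4$, are spacelike throughout $X$. Future-directed causal curves cross them only in the increasing direction.

The \emph{bottom layer} $\D_s\cap\{t_-\leq-3/4\}$ is foliated by spacelike level sets of $t_-$, and the rest of its boundary is spacelike. The classical theory of linear and quasilinear wave systems \cite[Chapter 6]{Ho} applies there, as it does on $\widetilde X$.

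\begin{lemma}\label{lem:unique}
Let $P$ be a $\delta$-perturbation on $\D_s$ satisfying \eqref{T}, with $\delta$ small independently of $\nu$. If $v\in C^3(\D_s)$ solves $Pv=0$ and has zero Cauchy data on the base, then $v=0$.
\end{lemma}

\begin{proof}
The function $v$ vanishes in the bottom layer. Extend it by zero to $\{t_+\leq s\}$, and then to an element of $C^3_c(X)$. Then $Pv$ is supported in $\{t_+\geq s\}$. Lift everything to $\widetilde X$.

Let $\chi(\varphi)$ vanish for $\varphi\leq0$ and equal $1$ for $\varphi\geq1$, and put $\chi_j=\chi(\varphi+2\pi j)$. Let $v_j\in H^3_{\rm loc}$ be the forward solution of $Pv_j=[P,\chi_j]v$. Then $\chi_jv-v_j$ is the forward solution with source $\chi_jPv$, so it vanishes in $\{t_+<s\}$. The sources $[P,\chi_j]v$ are translates of a single compactly supported function. Hence \eqref{est} gives $\norm{v_j}^2\leq Ce^{-2\pi j/\beta}$. Letting $j\to\infty$ proves the lemma.
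\end{proof}

Next consider a quasilinear operator on $\D$,
\begin{equation}\label{quasi}
\cP u=\hat Pu+\sum_{|\alpha|\leq2}p_\alpha(\,\cdot\,,u,Eu)\,E^\alpha u .
\end{equation}
The $p_\alpha$ are defined for $|u|,|Eu|\leq2$. For $|\alpha|=2$ they are scalar and independent of $Eu$. We will use the following observation. Suppose that $\norm{p_\alpha}_{C^6}\leq\delta$, and that $u,u'$ and their $E$-derivatives up to order $7$ are bounded by $1$ on the support of the coefficients. Then Taylor's formula gives
\begin{equation}\label{diff}
\cP u'-\cP u=P(u'-u)\quad\text{for a $C\delta$-perturbation }P,
\end{equation}
whose metric is that of $\cP$ at $u'$.

\begin{proposition}\label{prop:quasi}
For each $k\geq9$ there is $\delta_k>0$ with the following property. For each $\nu>0$ there are $\eta_0,C>0$ such that, if
\begin{itemize}
\item $\norm{p_\alpha}_{C^{k+4}}\leq\delta_k$, and the metric of $\cP$ at $u=0$ satisfies \eqref{T},
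\item $f$ and the Cauchy data $(u,Tu)|_S$ have $C^{k+4}$ norms at most $\eta\leq\eta_0$,
\end{itemize}
then $\cP u=f$ has a solution on $\D$ with these data and with $\norm u_{H^{k+1}(\D)}\leq C\eta$. If the coefficients, $f$ and the data are smooth, then $u$ is smooth near $S$.
\end{proposition}

\begin{proof}
By mollification and weak compactness we may assume that the coefficients, $f$ and the data are smooth.

\emph{Step 1: reduction to a source.} For small $\eta$, the classical theory gives a smooth solution $u_0$ in the bottom layer, of size $O(\eta)$ in $H^{k+3}$. Extend $u_0$ and $f$ to functions supported in $\B$ with comparable norms. Let $\chi_+(t_-)$ rise from $0$ to $1$ on $[-0.95,-0.9]$, let $\chi_-(t_-)$ fall from $1$ to $0$ on $[-0.85,-0.8]$, and put
$$
f'=\chi_-\,\cP(\chi_+u_0)+(1-\chi_-)f .
$$
This function is supported in $\B\cap\{t_-\geq-0.95\}$, is $O(\eta)$ in $H^{k+1}$, and equals $f$ on $\D\cap\{t_-\geq-0.9\}$.

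It suffices to solve $\cP u'=f'$ on $X$ with $u'=0$ for $t_-<-0.95$ and $\norm{u'}_{H^{k+1}(\B)}\lesssim\eta$. Indeed, uniqueness in the bottom layer then gives $u'=\chi_+u_0$ on $\D\cap\{t_-\leq-0.85\}$, and $u'+(1-\chi_+)u_0$ is the required solution.

\emph{Step 2: a bounded solution on the cover.} With $\chi$ as in Lemma~\ref{lem:unique}, we solve $\cP u=\chi(\varphi)f'$ on $\widetilde X$, with $u=0$ for $\tau\ll0$. The solution is smooth, has compact support in each set $\{\tau\leq\tau_1\}$, and continues as long as its $C^2$ norm on $\B$ stays at most $1$. We make the bootstrap assumption
\begin{equation}\label{boot}
|E^\alpha u|\leq1\quad\text{on }\B\cap\{\tau\leq\tau_1\},\qquad|\alpha|\leq k-2 .
\end{equation}
Let $P$ be the linear operator obtained by inserting $u$ into the coefficients. It is a $C\delta_k$-perturbation, and we define the fields $Z_a$ and the norms $\tn\bullet_l$ using this $P$. For $|\sigma|\leq k$,
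$$
PE^\sigma u=E^\sigma(\chi f')+[\hat P,E^\sigma]u+R_\sigma,\qquad R_\sigma=\sum_\alpha\big(p_\alpha E^\alpha E^\sigma u-E^\sigma(p_\alpha E^\alpha u)\big).
$$
The terms of order $|\sigma|+2$ in $R_\sigma$ cancel. So $R_\sigma$ is a sum of products of one or more factors $E^\rho u$, $|\rho|\leq k+1$, with coefficients $O(\delta_k)$ supported in $\B$. Since $k\geq9$, at most one factor in each term of $R_\sigma$ or $ZR_\sigma$ carries more than $k-2$ derivatives. By \eqref{boot},
$$
\tn{R_\sigma}_0\lesssim\delta_k\tn u_{k+1}.
$$

Order the multi-indices first by length and then by $\sigma_1+\sigma_2+2\sigma_3$, and write $\prec$ for this order. By \eqref{comm}, modulo terms of order at most $|\sigma|$,
$$
[\hat P,E^\sigma]=-2b(\sigma_1+\sigma_2)\,\pa_xE^\sigma-2b\,\sigma_3\,\Delta_yE^{\sigma-(0,0,0,1)} .
$$
Each term here is a field $\pa_j$ applied to some $E^{\sigma'}$ with $\sigma'\prec\sigma$. All coefficients, including those of the lower order terms, are smooth periodic functions of $\varphi$. Proposition~\ref{prop:est} therefore gives
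$$
\tn{E^\sigma u}_1\lesssim\tn{\chi f'}_k+\sum_{\sigma'\prec\sigma}\tn{E^{\sigma'}u}_1+\delta_k\tn u_{k+1}.
$$
Induct on $\sigma$, sum, and absorb the last term by taking $\delta_k$ small. On $\B$ the weight $w$ is comparable to $e^{\tau/\beta}$, and $f'$ is periodic. Thus
$$
\tn u_{k+1}^2\lesssim\tn{\chi f'}_k^2\lesssim e^{\tau_1/\beta}\norm{f'}^2_{H^{k+1}(X)} .
$$
In particular
\begin{equation}\label{unif}
\norm u_{H^{k+1}(\B\cap\{\tau_1-1\leq\tau\leq\tau_1\})}\leq C\eta,
\end{equation}
with $C$ independent of $\tau_1$. The same bound holds with $\tau_1$ replaced by any earlier time. For small $\eta$, the Sobolev embedding $H^{k+1}\subset C^{k-2}$ improves \eqref{boot}. Hence $u$ exists on all of $\widetilde X$, and \eqref{unif} holds for every $\tau_1$. It also holds on any larger box, with another constant.

We may regard the equation for $u$ as a linear one whose principal part is that of $\cP$ at $u=0$, by treating the remaining second order terms as a potential. By \eqref{T} and finite speed of propagation, $u=0$ for $t_-<-0.95$.

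\emph{Step 3: convergence to a periodic solution.} Let $u_j(\varphi,x,y)=u(\varphi+2\pi j,x,y)$ for $j\geq0$. As $\cP$ and $f'$ are periodic, \eqref{diff} gives
$$
P(u_1-u)=\big(\chi(\varphi+2\pi)-\chi(\varphi)\big)f'
$$
for a $C\delta_k$-perturbation $P$. The right side has compact support. So Proposition~\ref{prop:est}, with $\tau_1\to\infty$, shows that $\int w|u_1-u|^2<\infty$. It follows that $u_{j+1}-u_j$ is $O(e^{-\pi j/\beta})$ in $L^2$ of each compact set.

The $u_j$ thus converge in $L^2_{\rm loc}$, and by \eqref{unif} also in $C^2_{\rm loc}$. The limit $u'$ is periodic, solves $\cP u'=f'$, vanishes for $t_-<-0.95$, and is $O(\eta)$ in $H^{k+1}(\B)$.
\end{proof}

\section{Proof of the Theorem}\label{sec:proof}

The plane wave $\hat g$ does not itself satisfy \eqref{T}, so we first deform it into a solution that does. In this section $O(h)$ refers to the norm of $C^l(\B)$, for every $l$, in the fixed coordinates on $X$.

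\begin{lemma}\label{lem:background}
For small $h>0$ there is an analytic solution $(\bar g,\bar\psi)$ of \eqref{einstein} near $\B$ with $\bar g=\hat g+O(h)$ and $\bar\psi_i=0$ for $i\geq2$. The circle $\{x=0,\ y=0\}$ is timelike, and $dt_\pm$ is timelike on $\B\cap\{|t_\pm|\geq2/3\}$.
\end{lemma}

\begin{proof}
We use the coordinates $(\varphi,t,y)$. For real parameters $m,a$, prescribe on the timelike hypersurface $\{y_2=0\}$ the metric
$$
\kappa=-2\,dt\,d\varphi+\big(Qy_1^2+3m^2t^2-a\big)d\varphi^2+dy_1^2,
$$
the second fundamental form $\mathrm{II}=m\kappa$, the field $\hat\psi$, and zero normal derivative for the field. The scalar curvature of $\kappa$ is $\pa_t^2\kappa_{\varphi\varphi}=6m^2$, and $d\hat\psi$ is null. Hence the Gauss and Codazzi constraints, which here read
$$
R_\kappa=(\tr\mathrm{II})^2-|\mathrm{II}|^2,\qquad\dv\mathrm{II}-d\tr\mathrm{II}=0,
$$
are satisfied.

Look for a metric of the form $dy_2^2+\kappa(y_2)$. The tangential Einstein equations and the wave equation form a Cauchy--Kovalevskaya system in $y_2$. By the Bianchi identity, the remaining equations hold once they hold at $y_2=0$ (see \cite{CB}). We obtain solutions $(g_{m,a},\psi_{m,a})$ on a fixed neighborhood of the circle $\{t=0,\ y=0\}$, jointly analytic in the coordinates and in $(m,a)$ near $0$. By uniqueness they are periodic in $\varphi$, and they equal $(\hat g,\hat\psi)$ when $m=a=0$. Therefore
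$$
g_{m,a}=(1+2my_2)\,\kappa+dy_2^2+y_2^2\big(Q\,d\varphi^2+O(|m|+|a|)\big).
$$

Take $m=h$ and $a=\frac34h^6$, and let $\Theta(\varphi,t,y)=(\varphi,h^2t,hy)$. Equations \eqref{einstein} are invariant under constant rescalings of the metric, so
$$
\bar g=h^{-2}\Theta^*g_{m,a},\qquad\bar\psi=\Theta^*\psi_{m,a}
$$
is a solution near $\B$ for small $h$. With $a_h(t)=3h^4(t^2-\frac14)$, we have
$$
\bar g=(1+2h^2y_2)\big[-2\,dt\,d\varphi+(Qy_1^2+a_h(t))d\varphi^2+dy_1^2\big]+dy_2^2+y_2^2\big(Q\,d\varphi^2+O(h)\big).
$$
In particular $\bar g=\hat g+O(h)$, and the circle is timelike because $a_h(0)<0$.

At $y=0$ the function $q_\pm=-\bar g^{-1}(dt_\pm,dt_\pm)$ equals $a_h$, and $\nabla q_\pm=(0,-2h^2a_h)$. Its second derivatives in $y$ differ by $O(h)$ from those given by \eqref{tpm}. By Taylor's formula,
$$
q_\pm=(1-2h^2y_2)\,a_h(x)+\big(4c_\pm(b-c_\pm)+O(h)\big)|y|^2 .
$$
If $|t_\pm|\geq2/3$, then either $|x|\geq3/5$ and $a_h(x)>0$, or $c_\pm|y|^2\geq1/15$ and the second term dominates. In both cases $q_\pm>0$.
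\end{proof}

\subsection*{The reduced equations}
Use the coordinates $z=(\varphi,h^2t,hy)$, and let $\sg_{\mu\nu}$ be the components of $h^2g$ in them. For the background these are the components of $g_{m,a}$. So $\bar\sg$, $\bar\psi$ and all their $z$-derivatives are $O(1)$. Moreover
\begin{equation}\label{small}
\pa_z\bar\sg=O(h),
\end{equation}
since the first derivatives of $\hat g$ vanish at $y=0$. Put
$$
\Gamma^\mu(\sg)=-\Box_\sg z^\mu,\qquad H^\mu=\Gamma^\mu(\bar\sg)=O(h),\qquad\Upsilon^\mu=\Gamma^\mu(\sg)-H^\mu .
$$
As usual \cite{Ri}, we first solve
\begin{equation}\label{reduced}
\Ric_{\mu\nu}-\nabla_{(\mu}\Upsilon_{\nu)}=-\pa_\mu\psi\cdot\pa_\nu\psi,\qquad\Box_\sg\psi+\Upsilon^\mu\pa_\mu\psi=0,
\end{equation}
where $\nabla_\mu$ is the connection of $\sg$. In coordinates this is the system
\begin{align*}
\sg^{\rho\sigma}\pa_\rho\pa_\sigma\sg_{\mu\nu}&=\mathcal Q_{\mu\nu}(\sg;\pa\sg,H)+2\sg_{\rho(\mu}\pa_{\nu)}H^\rho+2\pa_\mu\psi\cdot\pa_\nu\psi,\\
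\sg^{\rho\sigma}\pa_\rho\pa_\sigma\psi&=H^\rho\pa_\rho\psi,
\end{align*}
with $\mathcal Q$ a quadratic form in $(\pa\sg,H)$. The background solves it.

The fields $h^2\pa/\pa z^\mu$ are $h^2\pa_\varphi$, $\pa_t$ and $h\pa_{y}$, and $\hat P$ has no first order terms in the coordinates $(\varphi,t,y)$. Consequently
\begin{equation}\label{scale}
h^2\big(-\bar\sg^{\mu\nu}\pa_\mu\pa_\nu+A^\mu\pa_\mu+W\big)=\hat P+\sum_{|\alpha|\leq2}O(h)E^\alpha\quad\text{if }A=O(h),\ W=O(h^{-1}).
\end{equation}
Now substitute
$$
\sg=\bar\sg+\lambda u^{(1)},\qquad\psi=\bar\psi+\lambda h\,u^{(2)},\qquad u=(u^{(1)},u^{(2)}),
$$
with $\lambda>0$ small, and divide the two equations by $\lambda$ and $\lambda h$. The linear part of the resulting system has the form in \eqref{scale}. Indeed, the first order terms coming from $\mathcal Q$ and $H$ are $O(h)$ by \eqref{small}. The term $\pa\bar\psi\cdot\pa u^{(2)}$ in the first equation carries the factor $h$. The second equation contains $u^{(1)}$ only undifferentiated, with coefficient $O(h^{-1})$.

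Thus \eqref{reduced} becomes $\cP u=0$, with $\cP$ of the form \eqref{quasi} and
$$
p_\alpha=O(h)+O_h(\lambda)
$$
in every $C^l$ norm. We fix first $h$ and then $\lambda$ so that Lemma~\ref{lem:unique} and Proposition~\ref{prop:quasi}, with $k=N+2$ and $k=N-5$, apply to $\cP$ and to the two auxiliary systems \eqref{gauge} and \eqref{wavemap} below. The numbers $\epsilon$ and $\epsilon'$ are chosen afterwards. By Lemma~\ref{lem:background}, condition \eqref{T} holds, with one $\nu>0$, for all metrics close enough to $\bar g$.

\subsection*{Existence}
Given an initial data set on $S$, we form Cauchy data for \eqref{reduced} in the standard way. We take the lapse and shift of the background, and choose their transversal derivatives so that $\Upsilon=0$ on $S$. The resulting data for $u$ are $O(\epsilon')$ in $C^{N+6}$. Proposition~\ref{prop:quasi} with $k=N+2$ gives a solution of \eqref{reduced} on $\D$. It is smooth near $S$ and within $O(\epsilon')$ of the background in $H^{N+3}\subset C^N$.

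The Bianchi identity and \eqref{reduced} give
\begin{equation}\label{gauge}
\Box_\sg\Upsilon_\mu+\Ric_\mu{}^\nu\,\Upsilon_\nu+2(\Upsilon^\nu\pa_\nu\psi)\cdot\pa_\mu\psi=0,
\end{equation}
and the constraints imply that $\Upsilon$ has zero Cauchy data on $S$. In coordinates, the first order coefficients of \eqref{gauge} are linear in $\pa\sg$, and the zeroth order ones are $O(1)$. By \eqref{small} and \eqref{scale}, the operator is, after multiplication by $-h^2$, a $\delta$-perturbation with $\delta=O(h)+O_h(\epsilon')$. Lemma~\ref{lem:unique} shows that $\Upsilon=0$ throughout $\D$. So $(g,\psi)$ solves \eqref{einstein}, which proves (1).

For small $\epsilon$, the circle in Lemma~\ref{lem:background} remains timelike and $g$ satisfies \eqref{T}. Then $t_\pm$ increases strictly along future-directed causal curves wherever $|t_\pm|\geq2/3$. This proves (2).

\subsection*{Uniqueness}
Let $(g',\psi')$ be as in (3). We bring it into the gauge $\Upsilon=0$ by solving $\Box_{\sg'}\Phi^\mu+H^\mu\circ\Phi=0$. We require that $\Phi$ be the identity on $S$ and that $d\Phi$ take the unit normal of $g'$ to that of $g$. For $\xi=\Phi-z$ the equation reads
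\begin{equation}\label{wavemap}
\Box_{\sg'}\xi+H(z+\xi)-H(z)=\Gamma(\sg')-H .
\end{equation}
By \eqref{scale}, this is an equation of the form \eqref{quasi} for $\xi/\lambda$, whose coefficients are $O(h)+O_h(\lambda+\epsilon)$ in $C^{N-1}$. The source and the data are $O(\epsilon)$ in $C^{N-1}$. Proposition~\ref{prop:quasi} with $k=N-5$ gives a solution $\xi$ of size $O(\epsilon)$ in $H^{N-4}\subset C^{N-7}$.

For small $\epsilon$, the map $\Phi$ is an embedding close to the identity and fixing $S$, so its image contains $\D_{3/4}$. The pair $\Phi_*(g',\psi')$ solves \eqref{einstein} with $\Upsilon=0$ there, and is $C^7$-close to the background. It has the same geometric data, lapse and shift as $(g,\psi)$. Together with $\Upsilon=0$, these determine the Cauchy data for \eqref{reduced}. By \eqref{diff} and Lemma~\ref{lem:unique}, the two solutions agree on $\D_{3/4}$. This proves (3).

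\subsection*{Asymptotically flat data}
Let $n\geq2$. The background uses only $\psi_1$. We keep $\psi_i=0$ for $i\geq2$ and $\varpi_i=0$ for $i\geq3$, and we solve the first constraint in \eqref{constraints} for $\varpi_2$, which then does not enter the second.

\emph{A maximal collar.} The hypersurface $\{t_-=-1\}$ is analytic and spacelike slightly beyond $S$. Choose a torus $\{|y|=r_1\}$ in it, outside $S$. The equation for a graph $t_-=-1+\varsigma(\varphi,y)$ to have zero mean curvature is analytic and elliptic. By the Cauchy--Kovalevskaya theorem it has a solution near the torus with $\varsigma=d\varsigma=0$ on it.

Multiply $\varsigma$ by a cutoff that rises from $0$ to $1$ on $r_1\leq|y|\leq r_1+d$. The product is $O(d)$ in $C^1$ for $|y|\leq r_1+3d$. So for small $d$ we get a smooth spacelike hypersurface that contains $S$ and has $\tr K=0$ on $r_1+d\leq|y|\leq r_1+3d$. Identify it with a solid torus in $\RR^3$, and put $S'=\{|y|\leq r_1+d\}$ and $S''=\{|y|\leq r_1+2d\}$.

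\emph{The momentum constraint.} Let $B$ be a large open ball and $U=B\setminus S''$. Extend $\gamma$ from a neighborhood of $S''$ to a metric on $\RR^3$ that is Euclidean outside a smaller ball. Cut off $K$, $\psi_1$ and $\varpi_1$ in the part of the collar beyond $S''$; then $K$ is trace-free outside $S'$. Choose three disjoint balls in the Euclidean shell of $U$, and modify $\psi_1$ within this shell so that it equals the $i$-th Cartesian coordinate on the $i$-th ball. The defect
$$
\mathcal J=\dv K-d\tr K+\varpi_1\,d\psi_1
$$
is compactly supported in $U$.

We use the following theorem of Delay \cite{De}. Let $U$ be a relatively compact connected open set with smooth boundary in a Riemannian $3$-manifold. If a $1$-form in $C_c^\infty(U)$ is $L^2$-orthogonal to all conformal Killing fields of $U$, then it is the divergence of a smooth trace-free symmetric tensor supported in $\overline U$.

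The conformal Killing fields $Y$ of $U$ form a finite dimensional space, and they are polynomial in the Euclidean shell. If $Y\psi_1=0$ on the three balls, then each Cartesian component of $Y$ vanishes in the shell, and so $Y=0$ on $U$. Hence every linear functional on this space has the form $Y\mapsto\int\varpi'\,Y\psi_1$, with $\varpi'$ smooth and supported in the balls. Adding such a function to $\varpi_1$, we make $\mathcal J$ orthogonal to every $Y$. Subtracting from $K$ the tensor given by Delay's theorem, we obtain $\mathcal J=0$ on $\RR^3$, with no change on $S''$.

\emph{The Hamiltonian constraint.} Let $\Omega\geq1$ equal $1$ on $S'$, and replace $(\gamma,K,\varpi_1)$ by $(\Omega^4\gamma,\Omega^{-2}K,\Omega^{-6}\varpi_1)$. This preserves the momentum constraint, since $K$ is trace-free outside $S'$. We take $\varpi_2=0$ on $S'$. Outside $S'$ the first constraint becomes
\begin{equation}\label{slack}
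\Omega^5\varpi_2^2=8\Delta_\gamma\Omega+\mathcal E(\Omega),\qquad\mathcal E(\Omega)=-\big(R_\gamma+|d\psi_1|^2\big)\Omega+\big(|K|^2-\varpi_1^2\big)\Omega^{-7}.
\end{equation}
Here $\mathcal E=0$ outside $B$, and $\mathcal E(1)=0$ on $S''\setminus S'$. So there is a constant $C_1$ such that $|\mathcal E(\Omega)|\leq C_1(\Omega-1)$, provided $\Omega\geq2$ outside $S''$.

Choose $\vartheta\in C_c^\infty(\RR^3)$, nonnegative and with $8\vartheta^2>C_1$ on $\overline B$. Let $v$ solve
$$
\Delta_\gamma v=\vartheta^2v\ \text{ outside }S',\qquad v=0\ \text{ on }\pa S',\qquad v\to1\ \text{ at infinity}.
$$
By the maximum principle and Hopf's lemma, $v>0$ outside $S'$ and $dv\neq0$ on $\pa S'$. The infimum $v_*$ of $v$ outside $S''$ is positive. Take a smooth convex function $F$ that vanishes for $v\leq0$, is a positive multiple of $e^{-1/v}$ for small $v>0$, is affine for $v\geq v_*$, and has $F(v_*)\geq1$. Put $\Omega=1+F(v)$ outside $S'$. Convexity gives $vF'\geq F$, so
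$$
\Delta_\gamma\Omega=F''|dv|^2+\vartheta^2vF'\geq\vartheta^2(\Omega-1).
$$

The right side of \eqref{slack} is therefore positive on $\overline B\setminus S'$. Near $\pa S'$ it equals $v^{-4}e^{-1/v}$ times a smooth positive function. Outside $B$ it equals $8\vartheta^2vF'(v)$. It thus has a smooth, compactly supported square root that vanishes to infinite order at $\pa S'$, and this defines $\varpi_2$.

Both constraints now hold on $\RR^3$, and the data on $S$ are unchanged. Outside a compact set, $K$, $\psi$ and $\varpi$ vanish, and the metric is $\Omega^4$ times the Euclidean one, with $\Omega$ harmonic and tending to a positive constant. The data set is complete and asymptotically flat. \qed

\end{document}
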